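# A converse theorem for GL(2) with a density-zero set of unramified twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a number field with infinitely many units. We prove a converse theorem for $\mathrm{GL}_2$ over $F$ that assumes functional equations only for an explicit set of unramified twists of density zero. Any finite number of these may be omitted, so nothing is assumed about the continuation of the untwisted $L$-function. Over a totally real field of degree $d$, we need $O(X^{1+\varepsilon})$ of the $\asymp X^{d-1}$ unramified twists of height at most $X$. For Hilbert modular forms we also obtain level $K_1(\mathfrak n)$ with no Euler product, and level $K_0(\mathfrak n)$ from finitely many Euler factors.

## 1. Introduction

### 1.1. Previous results

The converse theorem of Jacquet and Langlands [JL] uses twists by all idele class characters. Doi and Naganuma [DN] used only unramified twists for certain Hilbert modular forms of level one. Piatetski-Shapiro [PS] restricted the ramification of the twists by using generators of congruence subgroups.

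For totally real fields $F\ne\mathbb Q$ of arbitrary class number, the best result is due to Zhang [Z]. He assumes functional equations of conductor $\mathfrak n$ and even holomorphic weight for **all** unramified twists. He obtains a Hilbert modular form of level $K_1(\mathfrak r\mathfrak n)$, where $\mathfrak r$ is the product of a set of narrow class representatives. With Euler factors at infinitely many primes he obtains level $K_0(\mathfrak n)$.

For $\mathrm{GL}_n$ with $n\ge3$, the set of all unramified twists suffices, by Cogdell and Piatetski-Shapiro [CPS] and Booker and Krishnamurthy [BK3]. Other refinements for $\mathrm{GL}_2$ allow poles [BK1, BK2] or unspecified root numbers [AK], but they use ramified twists. The twist-free problem over $\mathbb Q$ is open; see [BLZ].

To my knowledge, every earlier converse theorem over a field with infinitely many units uses at least one full coset of the group of unramified characters. We show that almost all of these characters can be discarded.

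### 1.2. The twisting set

Throughout, $F$ is a number field of degree $d$, with ring of integers $\mathfrak o$, different $\mathfrak d$, and **infinite** unit group $U$.

For $x\in F_\infty=F\otimes\mathbb R$ and $w\mid\infty$, let $|x|_w$ be the ordinary absolute value of $x_w$, and put $\|x\|=\max_w|x|_w$. For a matrix, $\|\cdot\|$ is the maximum over the entries. The idelic norm is $|\cdot|_{\mathbb A}$. Let $\psi$ be the character of $F\backslash\mathbb A$ with $\psi_\infty(x)=e^{2\pi i\operatorname{Tr}x}$.

A unitary character $\chi$ of $F_\infty^\times$ has a parameter $\nu(\chi)\in F_\infty$, defined by
$$\chi(\exp z)=\psi_\infty(\nu(\chi)z).$$
Let $\mathcal X$ be the group of unitary idele class characters unramified at every finite place, and put $\nu(\omega)=\nu(\omega_\infty)$. A *twist* is a class in $\mathcal X$ modulo the characters $|\cdot|_{\mathbb A}^{it}$.

By Dirichlet's unit theorem, $\nu$ maps the group of twists, with finite kernel, onto a lattice in $F_\infty/\mathbb R$. The *height* of a twist is the norm of its image. There are $\asymp X^{d-1}$ twists of height at most $X$.

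Make the following choices, all arbitrary:

- distinct archimedean places $w_1,w_2$, of local degrees $d_1,d_2$;
- elements $\theta_i\in F_{w_i}^\times$ and an integer $m_0\ge1$;
- numbers $0<\delta<1$ and $0<\kappa<1/(d_1+d_2)$;
- units $\eta_1$ and $\eta_2=\eta_1^{-1}$ such that, for $i=1,2$,
$$T_i:=|\eta_i|_{w_i}>1,\qquad |\eta_i|_w<T_i^{\delta}\quad(w\ne w_i).\tag{1.1}$$

Such units exist. Take a point of the logarithmic unit lattice within bounded distance of $(\tau/d_1,-\tau/d_2,0,\dots,0)$, with $\tau$ large. Define
$$\mathcal B_i(m)=\Big\{\nu\in F_\infty:\ |\nu-\theta_i\eta_i^m|_{w_i}\le m^{-\kappa}T_i^m,\quad |\nu|_w\le T_i^{\delta m}\ \ (w\ne w_i)\Big\}.$$
Let $\mathcal B$ be the union of these sets for $i=1,2$ and $m\ge m_0$. **Let $\Omega$ be the set of twists having a representative $\omega$ with $\nu(\omega)\in\mathcal B$.**

For large $m$, the twists coming from $\mathcal B_i(m)$ have height $\asymp T_i^m$. Increasing $m_0$ therefore removes any given finite set from $\Omega$.

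Identify $F_\infty/\mathbb R$ with the hyperplane $\operatorname{Re}\nu_{w_{3-i}}=0$. The image of $\mathcal B_i(m)$ lies in a box with $d_i$ sides $O(m^{-\kappa}T_i^m)$ and $d-1-d_i$ sides $O(T_i^{\delta m})$. With $d_*=\max(d_1,d_2)$, summing over $m$ gives
$$\#\{\text{twists in }\Omega\text{ of height}\le X\}\ll \frac{X^{d_*+\delta(d-1-d_*)}}{(\log X)^{\kappa}}=o(X^{d-1}).$$
Thus $\Omega$ always has density zero. For small $\delta$ the count is $O(X^{2+\varepsilon})$. It is $O(X^{1+\varepsilon})$ if $w_1$ and $w_2$ are real.

**Example.** Let $F$ be real quadratic, and let $\eta>1$ generate the totally positive units. Up to narrow class characters, twists are indexed by the integer $n=(\nu_{w_1}-\nu_{w_2})\log\eta$. Take $\eta_1=\eta$, $\theta_1=-\theta_2=1/\log\eta$ and $\kappa=2/5$. The theorems below then need only the positive integers $n$ with
$$|n-\eta^m|\le \eta^m/m^{1/3}\quad\text{for some }m\ge m_0.$$

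### 1.3. Results

Write
$$n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad \bar n(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\quad a(z)=\begin{pmatrix}z&0\\0&1\end{pmatrix},\quad \sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Fix a nonzero ideal $\mathfrak n\subset\mathfrak o$. The subgroups $K_0(\mathfrak n)$ and $K_1(\mathfrak n)$ of $\mathrm{GL}_2(\hat{\mathfrak o})$ consist of the matrices with bottom row congruent modulo $\mathfrak n$ to $(0,*)$ and $(0,1)$ respectively. The ideal of an idele $t$ is written $\mathfrak t$.

Let $\pi_\infty$ be an irreducible generic Casselman–Wallach representation of $G_\infty=\mathrm{GL}_2(F_\infty)$ on $V=\widehat\bigotimes_w V_w$. Let $v\mapsto W_v$ be its $\psi_\infty$-Whittaker model. Assume that its central character is trivial on a subgroup $U_0\subset U$ of finite index.

Let $A,B$ be complex functions on nonzero integral ideals, of polynomial growth in the norm, extended by zero to fractional ideals. Put $A^\flat(\mathfrak a)=A(\mathfrak a)N\mathfrak a^{-1/2}$, and define $B^\flat$ likewise. For $\omega\in\mathcal X$ set
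$$\Lambda_A(s,\omega)=L(s,\pi_\infty\otimes\omega_\infty)\sum_{\mathfrak a}\frac{A(\mathfrak a)\omega(\mathfrak a)}{N\mathfrak a^{s}},\qquad
\Lambda_B(s,\omega)=L(s,\tilde\pi_\infty\otimes\omega_\infty)\sum_{\mathfrak a}\frac{B(\mathfrak a)\omega(\mathfrak a)}{N\mathfrak a^{s}},$$
$$\epsilon(s,\omega)=\epsilon(s,\pi_\infty\otimes\omega_\infty,\psi_\infty)\,\omega(\mathfrak n\mathfrak d^2)\,N(\mathfrak n\mathfrak d^2)^{1/2-s}.$$
Call $\omega$ *nice* if $\Lambda_A(s,\omega)$ and $\Lambda_B(s,\omega^{-1})$ continue to entire functions of finite order and
$$\Lambda_A(s,\omega)=\epsilon(s,\omega)\Lambda_B(1-s,\omega^{-1}).\tag{1.2}$$
This property depends only on the twist represented by $\omega$.

**Theorem 1 (no Euler product).** *Suppose that every twist in $\Omega$ is nice.*

*(a) For every $\omega\in\mathcal X$, both sides of (1.2) continue meromorphically to $\mathbb C$ with finitely many poles, and (1.2) holds.*

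*(b) Suppose $F$ has a real place. Then there is a $G_\infty$-equivariant map $v\mapsto\varphi_v$ from $V$ to the smooth automorphic forms on $\mathrm{GL}_2(F)\backslash\mathrm{GL}_2(\mathbb A)/K_1(\mathfrak n)$ such that, for all finite ideles $t$,*
$$\int_{F\backslash\mathbb A}\varphi_v(n(x)a(t))\psi(-x)\,dx=A^\flat(\mathfrak t\mathfrak d)W_v(1).\tag{1.3}$$

The next theorem includes totally complex fields.

**Theorem 2.** *Let $\pi=\bigotimes\pi_v$ be an irreducible admissible generic representation of $\mathrm{GL}_2(\mathbb A)$. Assume that its central character is trivial on $F^\times$ and that its Euler product converges absolutely in a right half-plane. Suppose that, for every twist $\omega$ in $\Omega$, the complete $L$-functions of $\pi\otimes\omega$ and its contragredient are entire of finite order and satisfy*
$$\Lambda(s,\pi\otimes\omega)=\epsilon(s,\pi\otimes\omega)\Lambda(1-s,\tilde\pi\otimes\omega^{-1}).$$
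*Then there is an automorphic representation $\Pi$ with $\Pi_v\cong\pi_v$ at every archimedean place and every finite place where $\pi_v$ is unramified.*

We now specialize to the setting of [Z]. Let $F\neq\mathbb Q$ be totally real, let $\mathbf k=(k_w)$ consist of positive even integers, and put $k_0=\max k_w$ and $|\mathbf k|=\sum k_w$. Let $C(\mathfrak a)$ have polynomial growth. Represent each twist by the character with $\sum_w\nu_w(\omega)=0$, and put
$$\widehat L(s,\omega)=(2\pi)^{-ds}N(\mathfrak n\mathfrak d^2)^{s/2}\prod_w\Gamma\Big(s-\frac{k_0-k_w}2+2\pi i\nu_w(\omega)\Big)\sum_{\mathfrak a}\frac{C(\mathfrak a)\omega(\mathfrak a)}{N\mathfrak a^{s}}.$$

**Corollary 3.** *Fix $\epsilon_0=\pm1$. Suppose that, for the twists in $\Omega$, both sides of*
$$\widehat L(s,\omega)=\epsilon_0\, i^{-|\mathbf k|}\omega(\mathfrak n\mathfrak d^2)\widehat L(k_0-s,\bar\omega)$$
*are entire and bounded in vertical strips, and that the equation holds.*

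*(a) The series $\sum C(\mathfrak a)N\mathfrak a^{-s}$ is the $L$-function of a Hilbert modular form of weight $\mathbf k$ and level $K_1(\mathfrak n)$.*

*(b) Let $\mathcal P$ be a set of primes not dividing $\mathfrak n$ whose ray classes modulo $\mathfrak n$ generate a group containing all classes of principal ideals prime to $\mathfrak n$. Suppose the Euler factor at each $\mathfrak p\in\mathcal P$ has the usual shape, that is,*
$$C(\mathfrak p)C(\mathfrak a)=C(\mathfrak a\mathfrak p)+N\mathfrak p^{k_0-1}C(\mathfrak a/\mathfrak p)\quad\text{for all integral }\mathfrak a.$$
*Then the form has level $K_0(\mathfrak n)$.*

In (b) one can choose $\mathcal P$ with at most $\log_2N\mathfrak n$ elements. Corollary 3 thus improves [Z, Theorem 1.1] in the set of twists, in the level, and in the number of Euler factors.

We do not claim cuspidality, since Eisenstein series can satisfy the hypotheses. We prove nothing for $\mathbb Q$ or imaginary quadratic fields.

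No finite set can replace $\Omega$ in Theorem 1. Given finitely many twists, choose an integer that is the norm of a larger number of ideals. Take $B=0$, and take $A\ne0$ supported on those ideals with $\sum A(\mathfrak a)\omega(\mathfrak a)=0$ for the given twists. These twists are nice. Conclusion (a) fails, because distinct ideals define linearly independent characters of $\mathcal X$.

### 1.4. Method

The two Dirichlet series define two functionals on $V$. Earlier proofs show that their difference $D$ vanishes by Mellin inversion, which needs every unramified twist. Here we know only that a sparse part of the Mellin transform of $D$ vanishes.

A four-term relation coming from units expresses $D(v)$ through three translates of $v$. For suitably localized $v$, we choose the relation so that all three translates have Mellin transforms concentrated in $\mathcal B$. This forces $D$ to be a difference of constant terms.

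The use of localized vectors is inspired by Nelson and Venkatesh [NV], although we need none of their results. Vaserstein's theorem is then used as in [PS, Z]. Section 7.2 adapts a cyclotomic argument of Bettin et al. [B+], with the choice of representatives made in [Z].

## 2. From functional equations to functionals

Write $gv=\pi_\infty(g)v$, with $\mathrm{GL}_2(F)$ embedded in $G_\infty$. All functionals and seminorms on $V$ are continuous.

Differentiating $v$ along $n(F_\infty)$ multiplies $W_v(a(z))$ by linear functions of $z$. Combined with moderate growth, this gives a constant $C$ and seminorms $p_k$ with
$$|W_v(a(z))|+|W_v(\sigma a(z^{-1}))|\le p_k(v)\,|z|_{\mathbb A}^{-C}(1+\|z\|)^{-k}\qquad(z\in F_\infty^\times,\ k\ge0).$$
Hence, for every idele $t$, the series
$$\ell_t^+(v)=\sum_{\xi\in F^\times}A^\flat(\xi\mathfrak t\mathfrak d)W_v(a(\xi t_\infty)),\qquad
\ell_t^-(v)=\sum_{\xi\in F^\times}B^\flat(\xi^{-1}\mathfrak t^{-1}\mathfrak n\mathfrak d)W_v(\sigma a(\xi t_\infty))$$
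define functionals on $V$. They depend only on the class of $t$ in $\mathcal C=F^\times\backslash\mathbb A^\times/\hat{\mathfrak o}^\times$, and $\ell^\pm_{tz}=\ell_t^\pm\circ a(z)$ for $z\in F_\infty^\times$. The function $\ell_t^\pm(v)$ decays rapidly as $|t|_{\mathbb A}^{\pm1}\to\infty$ and grows at most polynomially in the other direction.

For a finite idele $t$, the definitions show that

- both $\ell_t^+$ and $\ell_t^-$ are invariant under $a(U)$ and under the scalars in $U_0$;
- $\ell_t^+$ is invariant under $n(\mathfrak t)$;
- $\ell_t^-$ is invariant under $\bar n(\mathfrak t^{-1}\mathfrak n)$.

Put $D_t=\ell_t^+-\ell_t^-$.

**Lemma 4.** *Let $\chi$ be a unitary character of $F_\infty^\times/U$ with $\nu(\chi)\in\mathcal B$. For all ideles $t$, all $v\in V$ and all $h\in C_c^\infty(\mathbb R_{>0})$,*
$$\int_{F_\infty^\times/U}h(|z|_{\mathbb A})\chi(z)D_t(a(z)v)\,d^\times z=0.$$

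*Proof.* By continuity we may assume that $v$ is finite under the standard maximal compact subgroup. For $\omega\in\mathcal X$ put
$$I^\pm(s)=\int_{\mathcal C}\ell_t^\pm(v)\,\omega(t)|t|_{\mathbb A}^{s-1/2}\,d^\times t\qquad(\pm\operatorname{Re}s\gg0).$$
Unfolding and the local functional equation give
$$I^+(s)=Q(s)\Lambda_A(s,\omega),\qquad I^-(s)=Q(s)\epsilon(s,\omega)\Lambda_B(1-s,\omega^{-1}),\tag{2.1}$$
where
$$Q(s)=\frac{\omega(\mathfrak d)^{-1}N\mathfrak d^{s-1/2}}{L(s,\pi_\infty\otimes\omega_\infty)}\int_{F_\infty^\times}W_v(a(z))\omega_\infty(z)|z|_{\mathbb A}^{s-1/2}\,d^\times z.$$
By [JL, Theorems 5.15 and 6.4] and Stirling's formula, $Q$ is entire and has at most exponential growth in vertical strips. For a suitable $v$ it has no zeros.

If $\omega$ is nice, $I^+$ and $I^-$ therefore continue to the same entire function. It is bounded in vertical strips by the Phragmén–Lindelöf principle. Multiply it by the Mellin transform of $h$ and shift the contour. This gives
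$$\int_{\mathcal C}h(|t|_{\mathbb A})\omega(t)D_t(v)\,d^\times t=0.$$

The subgroup $F_\infty^\times/U$ has finite index in $\mathcal C$. Every extension $\omega$ of $\chi$ has $\nu(\omega)\in\mathcal B$, so is nice. Orthogonality of these extensions isolates the coset of any given $t$. Rescaling $h$ gives the lemma. ∎

In Sections 3–5 we fix a finite idele $t$ and write $\ell^\pm$ and $D$ without the subscript.

## 3. Integration by parts

Choose $h$ as above with $h(1)=1$. The norm-one subgroup of $F_\infty^\times$ is compact modulo $U$, so there is $\beta\in C_c^\infty(F_\infty^\times)$ with $\sum_{u\in U}\beta(uz)=h(|z|_{\mathbb A})$. For a unitary character $\chi$ of $F_\infty^\times/U$ put
$$P_\chi v=\int_{F_\infty^\times}\beta(z)\chi(z)\,a(z)v\,d^\times z.$$
Fourier inversion on $F_\infty^\times/U$ and Lemma 4 give
$$D(v)=\int_{\nu(\chi)\notin\mathcal B}D(P_\chi v)\,d\chi.\tag{3.1}$$
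Here $d\chi$ is the dual Haar measure. The set $\|\nu(\chi)\|\le X$ has measure $O(X^d)$ for $X\ge1$.

Fix an archimedean place $w$. For $Z\in\mathfrak{gl}_2(F_w)$ define
$$\partial(Z)v=\frac1{2\pi i}\frac{\partial}{\partial x}\exp(xZ)v\Big|_{x=0}.$$
When $F_w=\mathbb C$, the symbol $\partial/\partial x$ means the holomorphic Wirtinger derivative. Thus $\partial(Z)$ is $F_w$-linear in $Z$ in both cases.

Let $E$ be one of the matrix units $e_{12},e_{21}$ in $\mathfrak{gl}_2(F_w)$. For $\phi\in C_c^\infty(F_w)$, write $\phi(\xi)=\int\check\phi(x)\psi_w(x\xi)\,dx$ and define
$$\phi(E)v=\int_{F_w}\check\phi(x)\exp(xE)v\,dx.$$
The integral converges by moderate growth. We have $(\phi_1\phi_2)(E)=\phi_1(E)\phi_2(E)$ and $\partial(E)\phi(E)=(\xi\phi)(E)$.

Let $0<\rho\le1$. Suppose that $\phi$ is supported in a disc of radius $3\rho$ and that its derivatives of order $j$ are $O_j(K\rho^{-j})$ for all $j\geq 0$. Then for each seminorm $p$,
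$$p(\phi(E)v)\ll K\rho^{-C}p'(v),\tag{3.2}$$
where $C$ and the seminorm $p'$ depend only on $p$.

Let $V(E;\xi,\rho)$ be the space of $v$ such that $\phi(E)v=v$ whenever $\phi=1$ near the closed disc with centre $\xi$ and radius $\rho$. It contains $\phi_1(E)V$ whenever $\phi_1$ is supported in that disc. It is stable under all the operators $\phi(E)$.

It is also stable under every $\partial(Z)$. Indeed,
$$\phi(E)\partial(Z)=\sum_{j=0}^2\frac1{j!}\,\partial(\operatorname{ad}_E^jZ)\,\phi^{[j]}(E),\qquad \phi^{[j]}=\Big(\frac1{2\pi i}\frac\partial{\partial\xi}\Big)^j\phi.$$
If $\phi=1$ near the disc and $j\ge1$, then $\phi+\phi^{[j]}=1$ near the disc too. Hence $\phi^{[j]}(E)$ kills $V(E;\xi,\rho)$.

**Lemma 5.** *There are a constant $C$ and, for each $k\ge1$, a constant $C_k$ and a seminorm $p_k$ with the following properties. Let $g\in\mathrm{SL}_2(F_\infty)$, $Y=g_w^{-1}e_{11}g_w$ and $\nu=\nu(\chi)_w$.*

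*(a) If $\nu\ne0$, then for all $v\in V$,*
$$|D(P_\chi gv)|\le\|g\|^C\Big(\frac{1+\|Y\|}{|\nu|}\Big)^kp_k(v).$$

*(b) If $v\in V(E;\xi,\rho)$, $\lambda\in F_w$, and $\Delta:=|\nu+\lambda\xi|>6\rho|\lambda|$, then*
$$|D(P_\chi gv)|\le\|g\|^C\rho^{-C_k}\Big(\frac{1+\|Y-\lambda E\|}{\Delta}\Big)^kp_k(v).$$

*Proof.* Put $\beta_0=\beta$ and $\beta_{j+1}=-(2\pi i)^{-1}z_w\,\partial\beta_j/\partial z_w$. Define $P^{(j)}$ like $P_\chi$, with $\beta_j$ in place of $\beta$. Integration by parts gives $P^{(j)}(\nu+\partial(e_{11}))=P^{(j+1)}$. Therefore
$$P^{(j)}g\,(\nu+\partial(Y))=P^{(j+1)}g.$$
All the $\beta_j$ are supported in one compact set. So
$$|D(P^{(j)}gv)|\ll_j\|g\|^Cp(v),\tag{3.3}$$
uniformly in $\chi$, with $C$ and $p$ independent of $j$.

In case (a), put $Z=Y$ and $R=\nu^{-1}$.

In case (b), put $Z=Y-\lambda E$. Fix a smooth function $\phi_0$ equal to $1$ on $|x|\le2$ and supported in $|x|\le3$. Put
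$$R=\phi(E),\qquad \phi(x)=\frac{\phi_0((x-\xi)/\rho)}{\nu+\lambda x}.$$
The denominator has absolute value at least $\Delta/2$ on the support, so (3.2) applies with $K=\Delta^{-1}$. On $V(E;\xi,\rho)$ we have $(\nu+\lambda\partial(E))R=1$. Both $R$ and $\partial(Z)R$ preserve this space.

In either case $v=(\nu+\partial(Y))Rv-\partial(Z)Rv$, and so
$$P^{(j)}gv=P^{(j+1)}g\,Rv-P^{(j)}g\,\partial(Z)Rv.$$
Iterate $k$ times. This writes $P_\chi gv$ as a sum of $2^k$ terms $\pm P^{(j)}gR_1\cdots R_kv$, with $j\le k$ and each $R_l\in\{R,\partial(Z)R\}$. Apply (3.3) once to each term. Then estimate the $k$ factors by (3.2) and the linearity of $\partial$. ∎

It is essential below that the exponent of $\|g\|$ does not depend on $k$.

## 4. The four-term relation

If $u=1+xy$ is invertible, then
$$n(x)\bar n(y)=\bar n(y/u)\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}n(x/u).\tag{4.1}$$
Suppose that $x\in\mathfrak t$, $y\in\mathfrak t^{-1}\mathfrak n$ and $u\in U_0$. The invariance properties of $\ell^\pm$ give
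$$\begin{aligned}
D(n(x/u)v)&=\ell^+(v)-\ell^-(n(x/u)v),\\
D(\bar n(y)v)&=\ell^+(\bar n(y)v)-\ell^-(v),\\
D(n(x)\bar n(y)v)&=\ell^+(\bar n(y)v)-\ell^-(n(x/u)v).
\end{aligned}$$
Hence
$$D=D\circ n(x/u)+D\circ\bar n(y)-D\circ n(x)\bar n(y).\tag{4.2}$$

Let $E_1=e_{12}$ at the place $w_1$, and $E_2=e_{21}$ at the place $w_2$.

**Proposition 6.** *For all $\phi_i\in C_c^\infty(F_{w_i}^\times)$ and $v\in V$, we have $D(\phi_1(E_1)\phi_2(E_2)v)=0$.*

*Proof.* Choose $\kappa'$ with $\kappa<\kappa'<1/(d_1+d_2)$. Let $M$ be large and put $\rho=M^{-\kappa'}$. Constants below may depend on $v$, $\phi_1$, $\phi_2$ and the fixed data. They do not depend on $M$ or on the piece $v'$ chosen in Step 1.

**Step 1: localization.** Use a partition of unity to split $\phi_i$ into $O(\rho^{-2})$ functions. Each is supported in a disc of radius $\rho$ centred in $\operatorname{supp}\phi_i$, and has derivatives of order $j$ of size $O_j(\rho^{-j})$.

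Operators at different places commute. So $\phi_1(E_1)\phi_2(E_2)v$ is a sum of $M^{O(1)}$ vectors
$$v'\in V(E_1;\xi_1,\rho)\cap V(E_2;\xi_2,\rho),\qquad \xi_i\in\operatorname{supp}\phi_i.$$
By (3.2), each fixed seminorm of $v'$ is $M^{O(1)}$. It suffices to prove $D(v')\ll e^{-M}$ and let $M\to\infty$.

**Step 2: choice of the relation.** Choose integers $j_i\ge0$ with $T_i^{j_i}\asymp\rho^{-1}$. Then $j_i=O(\log M)$. Since $\mathfrak t$ is a lattice in $F_\infty$, there is $b\in\mathfrak t$ with
$$b_{w_1}=-\theta_1\xi_1^{-1}\eta_1^{j_1}+O(1),\qquad b_{w_2}=\theta_2^{-1}\xi_2\eta_2^{j_2}+O(1),\qquad b_w=O(1)\ \text{ otherwise}.$$
The two main terms have size $\asymp\rho^{-1}$. Thus $b\ne0$, and
$$1\ll|Nb|\ll\rho^{-d_1-d_2}=o(M),\qquad \|b\|+\|b^{-1}\|\le M^{O(1)}.$$

Consider the integers $r$ with $\eta_1^r\in U_0$ and $\eta_1^r\equiv1\pmod{b\mathfrak t^{-1}\mathfrak n}$. They form a subgroup of $\mathbb Z$ of index $O(|Nb|)=o(M)$. Choose such an $r\in[2M,3M]$, and put
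$$q=\eta_1^r,\qquad x=b,\qquad y=(q^{-1}-1)/b.$$
Then (4.2) applies with $u=q^{-1}$. It suffices to show that $D(gv')\ll e^{-M}$ for the three matrices $g$ in the following table. The table also assigns data $i,\lambda,m$ to each $g$.

| $g$ | $Y=g^{-1}e_{11}g$ | $i$ | $\lambda$ | $m$ |
|---|---|---|---|---|
| $n(bq)$ | $e_{11}+bq\,e_{12}$ | $1$ | $bq$ | $r+j_1$ |
| $\bar n(y)$ | $e_{11}-y\,e_{21}$ | $2$ | $-b^{-1}q^{-1}$ | $r-j_2$ |
| $n(b)\bar n(y)$ | $q^{-1}e_{11}+b\,e_{12}-q^{-1}y\,e_{21}-by\,e_{22}$ | $2$ | $-b^{-1}q^{-2}$ | $2r-j_2$ |

In each row $m_0\le M\le m\le6M$ and $\|g\|\le e^{O(M)}$. The choice of $b$ gives, in $F_{w_i}$,
$$-\lambda\xi_i=\theta_i\eta_i^m(1+O(\rho)).\tag{4.3}$$

Let $l=1,1,2$ in the three rows. Then $m=lr+O(\log M)$. The matrix $Y$ is a polynomial of degree $l$ in $\eta_i^r$, with coefficients of size $M^{O(1)}$. At $w_i$ its leading term is $\lambda E_i$. By (1.1) there is therefore a constant $\alpha>0$ such that, for large $M$,
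$$1+\|Y_{w_i}-\lambda E_i\|\le e^{-\alpha M}T_i^m,\qquad 1+\|Y_w\|\le e^{-\alpha M}T_i^{\delta m}\quad(w\ne w_i).\tag{4.4}$$

**Step 3: the estimate.** Apply (3.1) to $gv'$. Every character in the integral has $\nu=\nu(\chi)\notin\mathcal B_i(m)$. There are two cases.

If $|\nu|_w>T_i^{\delta m}$ for some $w\ne w_i$, apply Lemma 5(a) at $w$.

Otherwise $|\nu-\theta_i\eta_i^m|_{w_i}>m^{-\kappa}T_i^m$. Since $\rho=o(m^{-\kappa})$, equation (4.3) gives
$$|\nu+\lambda\xi_i|_{w_i}\ge\tfrac12m^{-\kappa}T_i^m>6\rho|\lambda|_{w_i}.$$
Apply Lemma 5(b) at $w_i$.

In both cases, (4.4) yields
$$|D(P_\chi gv')|\ll_k e^{C'M}M^{O_k(1)}e^{-\alpha kM},$$
with $C'$ independent of $k$. Use this bound on the set $\|\nu\|\le T_i^{2m}$, whose measure is $e^{O(M)}$.

On the complement we have $1+\|Y\|\ll T_i^m\le\|\nu\|^{1/2}$. Lemma 5(a), at a place where $|\nu|_w$ is largest, gives
$$|D(P_\chi gv')|\ll_k e^{C'M}M^{O_k(1)}\|\nu\|^{-k/2}.$$
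Integrating both bounds with a sufficiently large fixed $k$ gives $D(gv')\ll e^{-M}$. ∎

## 5. Constant terms

Fix an archimedean place $w$. For $P\in\mathbb P^1(F_w)$, let $\mathfrak u_P$ be the real Lie algebra of the unipotent subgroup of $\mathrm{SL}_2(F_w)$ fixing $P$. Let $\mathcal J_P$ be the space of functionals on $V$ that vanish on $\mathfrak u_P^kV$ for some $k$. Note that $\mathcal J_P\circ g=\mathcal J_{g^{-1}P}$.

**Lemma 7.** *The sum of the spaces $\mathcal J_P$ is direct. The same holds with $V_w$ in place of $V$.*

*Proof.* Fixing vectors at the other places reduces the assertion to $V_w$. Each $\mathcal J_P$ is a module for $\mathfrak s=\mathfrak{sl}_2(F_w)\otimes_{\mathbb R}\mathbb C$, because $\mathfrak u_P$ acts nilpotently on $\mathfrak s$.

Suppose that
$$\mathcal N=\mathcal J_{P_0}\cap(\mathcal J_{P_1}+\dots+\mathcal J_{P_j})\ne0$$
for distinct points, with $j$ minimal. Reduction modulo $\mathcal J_{P_1}+\dots+\mathcal J_{P_{j-1}}$ embeds $\mathcal N$ in a quotient of $\mathcal J_{P_j}$. So the opposite nilpotent algebras $\mathfrak u_{P_0}$ and $\mathfrak u_{P_j}$ both act locally nilpotently on $\mathcal N$. By $\mathfrak{sl}_2$-theory, $\mathcal N$ contains a nonzero finite-dimensional $\mathfrak s$-module.

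That module is stable under $\mathrm{SL}_2(F_w)$ and the centre. It therefore generates a finite-dimensional $\mathrm{GL}_2(F_w)$-module of functionals. This is impossible, since $V_w$ is irreducible and infinite-dimensional. ∎

We will often use the following consequence.

$(*)$ *A functional invariant under $n(F_\infty)$ and under a finite-index subgroup of $\mathrm{SL}_2(\mathfrak o)$ is zero. The same holds with $\bar n(F_\infty)$.*

Indeed, such a functional lies in $\mathcal J_P$ for two different points $P$.

**Proposition 8.** *There are unique functionals $c^+$ and $c^-$, invariant under $n(F_\infty)$ and $\bar n(F_\infty)$ respectively, such that*
$$\ell^++c^+=\ell^-+c^-.$$

*Proof.* Uniqueness follows from Lemma 7. Let $\mathfrak u_i$ and $\bar{\mathfrak u}_i$ be the real Lie algebras of $n(F_{w_i})$ and $\bar n(F_{w_i})$.

**Step 1: differential equations.** For $v\in V$ consider
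$$\Phi(x_1,x_2)=D(\exp(x_1E_1)\exp(x_2E_2)v).$$
This function has polynomial growth, with exponent independent of $v$. Its Fourier transform is therefore a distribution of order less than some $k$ independent of $v$. By Proposition 6, that distribution is supported on $\{\xi_1=0\}\cup\{\xi_2=0\}$.

A distribution of order less than $k$ is killed by any smooth function vanishing to order $k$ on its support [H, Theorem 2.3.3]. Hence every derivative of $\Phi$ of order $k$ in $x_1$ and order $k$ in $x_2$ vanishes. Our hypotheses are symmetric in the indices $1$ and $2$, so
$$D(\mathfrak u_1^k\bar{\mathfrak u}_2^kV)=0,\qquad D(\bar{\mathfrak u}_1^k\mathfrak u_2^kV)=0.\tag{5.1}$$

**Step 2: decomposition of $D$.** Let $J_i$ and $\bar J_i$ be the annihilators of $\mathfrak u_i^kV_{w_i}$ and $\bar{\mathfrak u}_i^kV_{w_i}$. They are finite-dimensional, because a Harish-Chandra module is finitely generated over the enveloping algebra of a maximal unipotent subgroup [W, §3.7]. By Lemma 7, $J_i\cap\bar J_i=0$.

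Choose vectors dual to bases of $J_i$ and $\bar J_i$. With Hahn–Banach, this gives a topological decomposition
$$V_{w_i}=X_i\oplus X_i'\oplus R_i,$$
in which $\mathfrak u_i^kV_{w_i}$ has closure $X_i'\oplus R_i$ and $\bar{\mathfrak u}_i^kV_{w_i}$ has closure $X_i\oplus R_i$.

Suppress the factors at the other places. Equation (5.1) says that $D$ vanishes on
$$(X_1'\oplus R_1)\otimes(X_2\oplus R_2)\quad\text{and}\quad(X_1\oplus R_1)\otimes(X_2'\oplus R_2).$$
Of the nine summands, only $X_1\otimes X_2$ and $X_1'\otimes X_2'$ remain. Hence, with the spaces $\mathcal J_P$ taken at $w_1$,
$$D=c^--c^+,\qquad c^+\in\mathcal J_\infty,\quad c^-\in\mathcal J_0.$$
The sum is direct, so both terms inherit invariance under $a(U)$.

**Step 3: unipotent invariance.** Substitute this decomposition in (4.2), with $xy\ne0$. The resulting terms lie in the spaces $\mathcal J_P$ for $P=\infty,\,0,\,-1/y,\,-x/u$. By Lemma 7, the components at $\infty$ and $0$ give
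$$c^+=c^+\circ n(x/u),\qquad c^-=c^-\circ\bar n(y).$$
Conjugating by $a(u)$ shows that $c^+$ is also invariant under $n(x)$.

Every nonzero $x\in\mathfrak t$ occurs in such a relation. Choose $u\in U_0\setminus\{1\}$ congruent to $1$ modulo $x\mathfrak t^{-1}\mathfrak n$, and put $y=(u-1)/x$. Likewise every nonzero $y\in\mathfrak t^{-1}\mathfrak n$ occurs.

Thus $x\mapsto c^+(n(x)v)$ is a smooth function on the torus $F_\infty/\mathfrak t$. It is killed by all derivatives of order $k$ at $w_1$. The nonzero frequencies of this torus lie in $F^\times$, so they have nonzero $w_1$-component. The function is therefore constant. The same argument applies to $c^-$. ∎

## 6. Proof of Theorem 1

Composing with $a(t_\infty)$ extends Proposition 8 to all ideles $t$. Put
$$\ell_t=\ell_t^++c_t^+=\ell_t^-+c_t^-.$$
By uniqueness, $c_t^\pm$ and $\ell_t$ depend only on the class of $t$ in $\mathcal C$. Replacing $t$ by $tz$, with $z\in F_\infty^\times$, composes them with $a(z)$.

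**Part (a).** The spaces of $n(F_\infty)$-invariant and $\bar n(F_\infty)$-invariant functionals are finite-dimensional, again by [W, §3.7]. So, for real $\tau>0$, the function $D_{t\tau}(v)=(c_t^--c_t^+)(a(\tau)v)$ is a combination of a fixed finite set of functions $\tau^\alpha(\log\tau)^j$.

Split the integrals $I^\pm$ at $|t|_{\mathbb A}=1$. Omitting $v$ and the factor $\omega(t)|t|_{\mathbb A}^{s-1/2}d^\times t$, we get
$$I^+=I_0+\int_{|t|_{\mathbb A}\le1}D_t,\qquad I^-=I_0-\int_{|t|_{\mathbb A}\ge1}D_t,\qquad I_0=\int_{|t|_{\mathbb A}\ge1}\ell_t^++\int_{|t|_{\mathbb A}\le1}\ell_t^-.$$
The function $I_0$ is entire. The two remaining terms, with their signs, continue to the same rational function of $s$. Now use (2.1), with $v$ chosen so that $Q$ has no zeros.

**Part (b).** We use the following consequence of Vaserstein's theorem [V], whose proof was corrected by Liehl [L].

> Suppose $U$ is infinite and $I\subset\mathfrak o$ is a nonzero ideal. The group generated by $n(I)$ and $\bar n(I)$ has finite index in $\mathrm{SL}_2(\mathfrak o)$. If $F$ has a real place, it contains the principal congruence subgroup of level $I^2$.

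For a finite idele $t$, put
$$\widehat\Gamma_t=\mathrm{SL}_2(\mathbb A_f)\cap a(t)K_1(\mathfrak n)a(t)^{-1},\qquad \Gamma_t=\mathrm{SL}_2(F)\cap\widehat\Gamma_t.$$
Thus $\Gamma_t$ consists of the determinant-one matrices with diagonal entries in $1+\mathfrak n$, upper right entry in $\mathfrak t$, and lower left entry in $\mathfrak t^{-1}\mathfrak n$.

Let $S_t$ be the stabilizer of $\ell_t$ in $\Gamma_t$. It contains $n(\mathfrak t)$ and $\bar n(\mathfrak t^{-1}\mathfrak n)$. By Vaserstein's theorem it has finite index, whether or not $F$ has a real place.

Moreover, $S_t$ is dense in $\widehat\Gamma_t$. Its closure contains the upper and lower unipotent subgroups of each local factor, and these generate that factor. For $\mathfrak p\nmid\mathfrak n$, this is the generation of $\mathrm{SL}_2(\mathfrak o_{\mathfrak p})$ by elementary matrices. For $\mathfrak p\mid\mathfrak n$, every element has the form $\bar n(y)\operatorname{diag}(u,u^{-1})n(x)$ with $u\equiv1\pmod{\mathfrak n}$, and (4.1) produces the diagonal factor.

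If $F$ has a real place, $S_t$ also contains a principal congruence subgroup. Together with density, this gives
$$S_t=\Gamma_t\quad\text{for all finite ideles }t.\tag{6.1}$$

The rest of the argument uses only (6.1). By strong approximation, every element of $\mathrm{GL}_2(\mathbb A)$ has the form $\gamma a(t)g_\infty k$, with $\gamma\in\mathrm{GL}_2(F)$, $t$ a finite idele, $g_\infty\in G_\infty$ and $k\in K_1(\mathfrak n)$. Define
$$\varphi_v(\gamma a(t)g_\infty k)=\ell_t(g_\infty v).$$

To see that this is well defined, suppose $\gamma a(t)g_\infty k=a(t')g_\infty'$. Write $\gamma=a(\xi)\gamma_1$ with $\xi=\det\gamma$. Then $t'\in\xi_ft\,\hat{\mathfrak o}^\times$, where $\xi_f$ is the finite part of $\xi$, and $\gamma_1\in\Gamma_t$. Hence
$$\ell_{t'}(g_\infty'v)=\ell_{\xi t}(\gamma_1g_\infty v)=\ell_t(g_\infty v).$$

Since $\ell_t$ is continuous, $\varphi_v$ is smooth and of uniform moderate growth. It has the infinitesimal character of $\pi_\infty$, so it is a smooth automorphic form. Finally,
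$$\varphi_v(n(x)a(t))=c_t^+(v)+\sum_{\xi\in F^\times}A^\flat(\xi\mathfrak t\mathfrak d)W_v(a(\xi))\psi(\xi x).$$
This holds by definition for $x\in F_\infty$, and therefore for all $x\in\mathbb A=F+F_\infty+t\hat{\mathfrak o}$. It implies (1.3). ∎

## 7. Euler factors

### 7.1. A single prime

Assume (6.1). Let $\Sigma$ be the span of the right $\mathrm{GL}_2(\mathbb A_f)$-translates of the map $\varphi:v\mapsto\varphi_v$. For $\varphi'\in\Sigma$, let $\mathcal W_{\varphi'}(t,v)$ denote the corresponding integral on the left of (1.3).

If $\mathcal W_{\varphi'}=0$ identically, then $\varphi'=0$. Indeed, all nonconstant Fourier coefficients of $x\mapsto\varphi'_v(n(x)a(t))$ then vanish. So the functional $v\mapsto\varphi'_v(a(t))$ is zero by $(*)$, and strong approximation gives $\varphi'=0$.

Let $\mathfrak p\nmid\mathfrak n$ have norm $q$ and uniformizer $\varpi$. Let $Z_{\mathfrak p}$ be translation by the scalar matrix $\varpi$. The usual Hecke operator is
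$$T_{\mathfrak p}=\sum_{x\bmod\mathfrak p}n(x)a(\varpi)+a(\varpi^{-1})Z_{\mathfrak p},$$
with all matrices placed at $\mathfrak p$.

**Lemma 9.** *Suppose that $\lambda,\mu\in\mathbb C$ satisfy*
$$\lambda A(\mathfrak a)=A(\mathfrak a\mathfrak p)+\mu A(\mathfrak a/\mathfrak p)\quad\text{for all integral }\mathfrak a.\tag{7.1}$$
*Then $Z_{\mathfrak p}\varphi=\mu\varphi$ and $T_{\mathfrak p}\varphi=q^{1/2}\lambda\varphi$.*

*Proof.* By (1.3) and (7.1), the two sides of
$$q^{1/2}\lambda\varphi=\sum_{x\bmod\mathfrak p}n(x)a(\varpi)\varphi+\mu\,a(\varpi^{-1})\varphi$$
have the same $\mathcal W$, so they are equal. With $\varphi'=(Z_{\mathfrak p}-\mu)\varphi$, this says
$$(T_{\mathfrak p}-q^{1/2}\lambda)\varphi=a(\varpi^{-1})\varphi'.$$
Thus $\varphi'$ is fixed by $\mathrm{GL}_2(\mathfrak o_{\mathfrak p})$ and by its conjugate under $a(\varpi)$. These generate a group containing $n(F_{\mathfrak p})$. Invariance under $n(F_{\mathfrak p})$ forces $\mathcal W_{\varphi'}=0$, so $\varphi'=0$. ∎

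*Proof of Corollary 3.* Let $\pi_w$ be the discrete series of weight $k_w$ with trivial central character. Its twist by $\omega_w$ has $\epsilon$-factor $i^{k_w}$ and $L$-factor $\Gamma_{\mathbb C}(s+\frac{k_w-1}2+2\pi i\nu_w)$, where $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. Put
$$A(\mathfrak a)=C(\mathfrak a)N\mathfrak a^{-(k_0-1)/2},\qquad B=\epsilon_0A.$$
After shifting $s$ by $(k_0-1)/2$, the assumed equation is (1.2). Boundedness in strips, the functional equation and Stirling's formula give finite order.

Apply Theorem 1(b) to the holomorphic lowest-weight vector $v$. Then $\varphi_v$ is a holomorphic Hilbert modular form of weight $\mathbf k$ and level $K_1(\mathfrak n)$. After scaling $v$, equation (1.3) says that its Fourier coefficients are the $C(\mathfrak a)$. This proves (a).

The centre of $\mathrm{GL}_2(\mathbb A)$ acts on $\varphi$ through the ray class group modulo $\mathfrak n$. By Lemma 9 with $\mu=1$, the classes of the primes in $\mathcal P$ fix $\varphi$. So the scalars $\hat{\mathfrak o}^\times$, whose image is the group of principal classes, fix $\varphi$. Since $K_0(\mathfrak n)=\hat{\mathfrak o}^\times K_1(\mathfrak n)$, this proves (b). ∎

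### 7.2. Proof of Theorem 2

Let $\mathfrak n$ be the conductor of $\pi$. Its central character $\chi_\pi$ has conductor dividing $\mathfrak n$. In particular, $\chi_{\pi,\infty}$ is trivial on the units congruent to $1$ modulo $\mathfrak n$.

Let $A$ be the coefficient function of the finite Euler product of $\pi$. Let $B$ be that of $\tilde\pi$, multiplied by $\prod_{\mathfrak p}\epsilon(\frac12,\pi_{\mathfrak p},\psi_{\mathfrak p})$. The standard formula for unramified twists of $\epsilon$-factors shows that every twist in $\Omega$ is nice.

For $\mathfrak p\nmid\mathfrak n$, the function $A$ satisfies (7.1) with $(\lambda,\mu)=(A(\mathfrak p),\chi_\pi(\mathfrak p))$. The function $B$ satisfies it with $(\lambda/\mu,1/\mu)$.

We first prove (6.1) without assuming a real place. Fix $t$ and write $\ell=\ell_t$. Recall that $S_t$ has finite index in $\Gamma_t$.

**Step 1: a relation at principal primes.** Let $\mathfrak p=(p)$ be a prime of norm $q$, with $p\equiv1\pmod{\mathfrak n}$. Inserting the two recurrences in the series for $\ell^\pm$ gives
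$$q^{1/2}\lambda\,\ell^+=\sum_{x\in\mathfrak t/p\mathfrak t}\ell^+\circ a(p^{-1})n(x)+\mu\,\ell^+\circ a(p),$$
$$q^{1/2}\lambda\,\ell^-=\mu\sum_{y\in\mathfrak t^{-1}\mathfrak n/p\mathfrak t^{-1}\mathfrak n}\ell^-\circ a(p)\bar n(y)+\ell^-\circ a(p^{-1}).$$

Both identities also hold with $\ell$ in place of $\ell^\pm$. The error comes from $c^\pm$, so it is invariant under $n(F_\infty)$ or $\bar n(F_\infty)$. It is also a finite combination of $\mathrm{GL}_2(F)$-translates of $\ell$, so it is invariant under a finite-index subgroup of $\mathrm{SL}_2(\mathfrak o)$. It vanishes by $(*)$.

Equate the two right sides, cancel the terms belonging to the zero classes, and compose with $a(p)$. Since $\mu=\chi_{\pi,\infty}(p)^{-1}$, we obtain
$$\sum_{x\ne0}\ell\circ n(x/p)=\sum_{y\ne0}\ell\circ\begin{pmatrix}p&0\\y&1/p\end{pmatrix}.$$
Each sum runs over any set of representatives of the nonzero classes. Match $x$ with $y$ by the condition $xy\equiv1\pmod p$. Then
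$$\begin{pmatrix}p&0\\y&1/p\end{pmatrix}=\gamma_x\,n(x/p),\qquad \gamma_x=\begin{pmatrix}p&-x\\y&(1-xy)/p\end{pmatrix}\in\Gamma_t.$$
Therefore
$$\sum_{x\ne0}(\ell\circ\gamma_x-\ell)\circ n(x/p)=0.\tag{7.2}$$

**Step 2: separating the terms.** Fix $v\in V$. As $\gamma$ ranges over $\Gamma_t$, there are only finitely many functions
$$z\mapsto(\ell\circ\gamma-\ell)(n(z)v)\qquad(z\in F_\infty).$$
They are all periodic under one nonzero ideal. Fix a nonzero frequency $\xi\in F$ in the dual lattice, and let $f(\gamma)$ be the $\xi$-th Fourier coefficient.

The finitely many numbers $f(\gamma)$ generate a subfield $K\subset\mathbb C$. Since $K$ is finitely generated, $K\cap\overline{\mathbb Q}$ is a number field. For each rational prime $q$ unramified in that field, $[K(e^{2\pi i/q}):K]=q-1$.

Let $\gamma\in\Gamma_t$. Left multiplication by $S_t$ does not change $f(\gamma)$, so we may assume $\gamma_{21}\ne0$. Left multiplication by $n(\mathfrak t)$ moves $\gamma_{11}$ through an invertible residue class modulo the integral ideal $\gamma_{21}\mathfrak t$. By Chebotarev's theorem for the ray class field, we may arrange that $\gamma_{11}=p$, where $q=|Np|$ is an arbitrarily large rational prime.

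Put $x_0=-\gamma_{12}$, so that $x_0\gamma_{21}\equiv1\pmod p$. In (7.2) use the representatives $jx_0$, $1\le j\le q-1$, and take $\gamma_{x_0}=\gamma$. The $\xi$-th Fourier coefficient of (7.2) is
$$\sum_{j=1}^{q-1}f(\gamma_{jx_0})\,\zeta^j=0,\qquad \zeta=e^{2\pi i\operatorname{Tr}(\xi x_0/p)}.$$

Take $q$ so large that it is unramified in $F$ and in $K\cap\overline{\mathbb Q}$, and prime to $\xi$ and $\mathfrak t$. Then $F_{\mathfrak p}=\mathbb Q_q$. The element $\xi x_0/p$ has valuation $-1$ at $\mathfrak p$ and is integral at the other primes above $q$. Its trace therefore has $q$-adic valuation $-1$.

So $q$ divides the order of $\zeta$, and $[K(\zeta):K]\ge q-1$. The numbers $\zeta,\dots,\zeta^{q-1}$ are thus linearly independent over $K$. Hence $f(\gamma)=0$.

Since $\xi$ and $v$ were arbitrary, $\ell\circ\gamma-\ell$ is invariant under $n(F_\infty)$. It vanishes by $(*)$. This proves (6.1).

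**Step 3: the representation.** Section 6 now constructs $\varphi$, and $\varphi\ne0$ because $A(\mathfrak o)=1$. The cyclic module $\Sigma$ is admissible, by Harish-Chandra's finiteness theorem for automorphic forms. Let $\Pi_f$ be an irreducible quotient of $\Sigma$.

The image of $\varphi$ in $\Pi_f$ is a nonzero $K_1(\mathfrak n)$-fixed vector. By Lemma 9, its eigenvalues under $T_{\mathfrak p}$ and $Z_{\mathfrak p}$ are those of $\pi_{\mathfrak p}$ for all $\mathfrak p\nmid\mathfrak n$. Hence $\Pi_{\mathfrak p}\cong\pi_{\mathfrak p}$ at these primes.

By Schur's lemma, evaluation embeds the tensor product of $\Sigma$ with the Harish-Chandra module of $\pi_\infty$ in the space of automorphic forms. Its quotient $\Pi=\pi_\infty\otimes\Pi_f$ is the required automorphic representation. ∎
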